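\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[On scattering for mass-subcritical NLS]
{On large data scattering for the defocusing\\
mass-subcritical Schr\"odinger equation\\
in scale critical $\hat L^r$ space}
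\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the one dimensional defocusing nonlinear
Schr\"odinger equation with power $13/3\le\alpha<5$ in the scale critical
space $\hat L^r$, $r=(\alpha-1)/2$. We prove that a solution scatters as soon
as its $\hat L^r$ norm is bounded along one sequence of times tending to
infinity. Along the way we show that all solutions are global. No smallness,
symmetry, spatial decay or finiteness of mass is assumed. The main tool is a
Stein-Tomas type inequality which holds for the nonlinear flow.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the initial value problem for the defocusing nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
i\pt_tu+\pt_x^2u=|u|^{\alpha-1}u, & t,x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $u$ is complex valued and $\alpha>1$. The equation is preserved by the
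scaling and by the Galilean transformations
\[
u\mapsto \mu^{\frac2{\alpha-1}}u(\mu^2t,\mu x),\qquad
u\mapsto e^{i\xi x-i\xi^2t}u(t,x-2\xi t).
\]
It is called mass-subcritical when $\alpha<5$. Throughout the paper we put
\[
r=\frac{\alpha-1}2,\qquad \sigma=\frac1r-\frac12,\qquad f(u)=|u|^{2r}u .
\]
Let $\hat L^s$ be the space with norm $\|g\|_{\hat L^s}=\|\hat g\|_{L^{s'}}$.
The $\hat L^r$ norm is invariant under both transformations above, so
$\hat L^r$ is a \emph{scale critical space}. If $\alpha<5$, it contains
functions of infinite mass, and no known conservation law controls its norm.

The problem we address is the critical norm conjecture in this space:
\emph{does a bound on the $\hat L^r$ norm of a solution force it to scatter?}
For $\alpha=5$ we have $\hat L^r=L^2$, the bound is automatic, and the
affirmative answer is Dodson's theorem \cite{D}. Results of this type without a
conserved critical quantity go back to Kenig-Merle \cite{KM}.

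In the mass-subcritical case, large data scattering is classical for
$u_0\in H^1$ with $xu_0\in L^2$ and $\alpha>(3+\sqrt{17})/2$, see
\cite{T,C}. At the critical level, Killip-Masaki-Murphy-Visan \cite{KMMV1}
proved scattering under the assumption that
$\||x|^{\sigma}e^{-it\pt_x^2}u(t)\|_{L^2}$ is bounded on the whole lifespan.
They also treated radial solutions in higher dimensions which are bounded in
the critical negative order Sobolev space \cite{KMMV2}. In the latter space,
Beceanu-Deng-Soffer-Wu \cite{BDSW} obtained global existence for radial data
with compact support. In all these results, the spatial decay or the radial
symmetry fixes a center of the solution.

The study of \eqref{NLS} in $\hat L^s$ and related spaces started with
Cazenave-Vega-Vilela \cite{CVV}, Vargas-Vega \cite{VV} and Gr\"unrock \cite{G}.
Hyakuna-Tsutsumi \cite{HT} constructed large global solutions for
$1<\alpha<5$ when $s$ is close to $2$; see \cite{BDS} for a recent extension of
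their method. For the cubic equation one can go further by using complete
integrability \cite{OW}. In the scale critical $\hat L^r$ space,
Masaki-Segata \cite{MS} obtained local well-posedness and small data scattering
for the generalized KdV equation from a Stein-Tomas type inequality. Masaki
\cite{M} developed the corresponding theory for NLS and constructed minimal
non-scattering solutions, and Bhimani-Hyakuna \cite{BH} proved small data
results for fractional dispersion. To our knowledge, the question above has not
been answered for any $\alpha<5$.

Let us compare the $\hat L^r$ bound with the weighted bound of \cite{KMMV1}.
By the Sobolev and Hausdorff-Young inequalities,
\begin{equation}\label{emb}
\|u(t)\|_{\hat L^r}\lesssim
\min\big(\||x|^\sigma e^{-it\pt_x^2}u(t)\|_{L^2},\
\|e^{-it\pt_x^2}u(t)\|_{L^r}\big),
\end{equation}
so the former is the weaker assumption. The difference is substantial. The
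weighted bound already excludes standing waves, and the theorem of
\cite{KMMV1} holds for both signs of the nonlinearity. In contrast, a standing
wave of the focusing equation has constant $\hat L^r$ norm. Any proof in
$\hat L^r$ must therefore use the defocusing sign.

\subsection{Global well-posedness}
By a solution on an interval we mean a function which belongs to
$C(S;\hat L^r)\cap L^{3r}(S\times\R)$ for each compact subinterval $S$ and
satisfies the Duhamel formula. Our first result shows that there is no finite
time blowup.

\begin{theorem}[Global well-posedness]\label{thm:gwp}
Let $13/3\le\alpha<5$. For every $u_0\in\hat L^r$, the problem \eqref{NLS} has
a unique solution on $\R$. For each compact interval $S$, the map
$u_0\mapsto u$ is locally Lipschitz from $\hat L^r$ to
$C(S;\hat L^r)\cap L^{3r}(S\times\R)$.
\end{theorem}

\subsection{Scattering}
We say that $u$ scatters forward in time if $e^{-it\pt_x^2}u(t)$ converges in
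$\hat L^r$ as $t\to\infty$. The main theorem is the following.

\begin{theorem}[Critical bounds imply scattering]\label{thm:sc}
Let $13/3\le\alpha<5$ and let $u$ be a solution given by Theorem
\ref{thm:gwp}. If
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\|u(t)\|_{\hat L^r}<\infty,
\end{equation}
then $u\in L^{3r}([0,\infty)\times\R)$ and $u$ scatters forward in time. The
same holds backward in time.
\end{theorem}

The condition \eqref{liminf} is clearly necessary. That one sequence of times
suffices is analogous to Seregin's theorem \cite{Se} for the Navier-Stokes
equations. Together with \eqref{emb}, the theorem gives the following.

\begin{corollary}
Let $13/3\le\alpha<5$. Every solution either scatters forward in time or
satisfies $\|u(t)\|_{\hat L^r}\to\infty$ as $t\to\infty$. In particular, it
scatters if one of the two norms on the right of \eqref{emb} is bounded along
some sequence $t_n\to\infty$.
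\end{corollary}

\begin{remark}
We do not prove that \eqref{liminf} holds for all data, so unconditional
scattering in $\hat L^r$ remains open. Also, the linear estimates of Section 2
allow $\alpha>11/3$. Our restriction $\alpha\ge13/3$ is technical and comes from
\eqref{par}.
\end{remark}

The starting point is the idea of \cite{MS}, which rests on an argument of
Fefferman and Stein \cite{F}. One squares a free wave, uses the transversality
of distinct frequencies, and sums by the Hardy-Littlewood-Sobolev inequality.
This gives an $L^{3r}_{t,x}$ bound with $3r<6$, below the Strichartz range. We
carry out this argument for the \emph{nonlinear} solution (Lemma \ref{lem:ST}).
The space-time Fourier transform is then of no use, and we replace it with the
interaction Morawetz identities of Planchon-Vega \cite{PV} and
Colliander-Grillakis-Tzirakis \cite{CGT}.

To localize these identities in frequency we adopt the scheme of Ifrim-Tataru
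\cite{IT} (see also \cite{IMT}): corrected density-flux identities, frequency
envelopes, and a bootstrap on bilinear estimates which are uniform under
translations. Their construction is for cubic nonlinearities and relies on
multilinear symbols. For a non-integer power we construct the corrections from
the local density and velocity of the solution instead (Lemma \ref{lem:bal}).
The resulting estimate (Proposition \ref{prop:main}) allows a large norm,
provided the amplitude is small at the scales where the norm is carried. We
apply it backward from the times given by \eqref{liminf}. No
concentration-compactness argument is needed.

The paper is arranged as follows. Section 2 contains the linear estimates and
the frequency envelopes. In Section 3 we prove the a priori estimate, and in
Section 4 we deduce the theorems. Appendix A gives an approximation by plane
waves, and Appendix B an inclusion relation for $\hat L^r$.

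We use the following notation. From now on $13/3\le\alpha<5$, so that
$5/3\le r<2$ and $0<\sigma\le1/10$. The letters $K,L$ denote dyadic numbers,
$D_x=-i\pt_x$, and $\jb{y}=(1+y^2)^{1/2}$. Norms $L^p$ without subscript and
integrals $\iint$ without differentials are taken in space-time. We write
\[
g^h(x)=g(x+h),\qquad g^*(x)=\int\jb{y}^{-2}|g(x+y)|\,dy .
\]
Note that $\|g^*\|_{L^p_x}\lesssim\|g\|_{L^p_x}$, $g^{**}\lesssim g^*$ and
$g^*(x+y)\lesssim\jb{y}^2g^*(x)$. If $\hat g$ is supported in a fixed bounded
set, then $|\phi(D_x)g|\lesssim g^*$ for each smooth $\phi$.

\section{Linear estimates for the Schr\"odinger equation}

Let $S$ be an interval, let $t_0\in S$, and put
$\Phi F(t)=\int_{t_0}^te^{i(t-t')\pt_x^2}F(t')\,dt'$. The following estimates
are known \cite{F,CVV,G}. We recall the argument, which is the Schr\"odinger
counterpart of \cite[Section 2]{MS}, because it is the model for Section 3.

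\begin{proposition}[Stein-Tomas type estimates]\label{prop:lin}
Let $4/3<s<4$. On $S\times\R$, with constants independent of $S$,
\begin{align}
\|e^{it\pt_x^2}g\|_{L^{3s}}&\lesssim\|g\|_{\hat L^s},\label{hom}\\
\|\Phi F\|_{L^\infty_t\hat L^s_x}+\|\Phi F\|_{L^{3s}}
&\lesssim\|F\|_{L^{3s/(2s+1)}},\label{inh}\\
\|\Phi(Vg)\|_{L^{3r}}&\lesssim\|V\|_{L^{3/2,\infty}}\|g\|_{L^{3r}}.\label{lor}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Write $|e^{it\pt_x^2}g|^2$ as a double integral in $(\xi,\eta)$ and take
$\xi-\eta$ and $\xi^2-\eta^2$ as new variables. Let $p=(3s/2)'<2$. The
Hausdorff-Young and Hardy-Littlewood-Sobolev inequalities give
\[
\big\||e^{it\pt_x^2}g|^2\big\|_{L^{3s/2}}^p\lesssim
\iint\frac{|\hat g(\xi)|^p|\hat g(\eta)|^p}{|\xi-\eta|^{p-1}}\,d\xi d\eta
\lesssim\|\hat g\|_{L^{s'}}^{2p},
\]
which is \eqref{hom}. The dual of \eqref{hom} for $s'$ bounds the first term of
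\eqref{inh}. Composing it with \eqref{hom} and applying the Christ-Kiselev
lemma \cite{CK} bounds the second. By real interpolation between two values of
$s$, the operator $\Phi$ maps the Lorentz space $L^{3r/\alpha,3r}$ to $L^{3r}$.
H\"older's inequality in Lorentz spaces then yields \eqref{lor}.
\end{proof}

Since $|f(u)-f(\tilde u)|\lesssim(|u|^{2r}+|\tilde u|^{2r})|u-\tilde u|$, we
obtain a constant $\lambda_0>0$ with the following property. Let $u,\tilde u$
be solutions on a compact interval $S$ whose $L^{3r,\infty}(S\times\R)$ norms
are at most $\lambda_0$, and let
$d_0=\|u(t_0)-\tilde u(t_0)\|_{\hat L^r}$. Then
\begin{equation}\label{lip}
\begin{aligned}
\|u-\tilde u\|_{L^{3r}}&\lesssim d_0,\\
\|u-\tilde u\|_{L^\infty_t\hat L^r_x}&\lesssim
(1+\|u(t_0)\|_{\hat L^r}+\|\tilde u(t_0)\|_{\hat L^r})^{2r}d_0 .
\end{aligned}
\end{equation}
The first bound follows from \eqref{hom} and \eqref{lor}. The second follows
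from \eqref{inh} and the first, used also with $\tilde u=0$. In particular,
solutions are unique.

\subsection{Frequency envelopes}
For $q\in(\alpha,3r)$ put $\theta=16(r-1)/(3q)$. At $q=3r$ we have
$\theta<8/9$ and
$3\sigma+\frac58\theta=\frac59+\frac{17}9\sigma\le\frac{67}{90}<\frac34$.
Hence we can fix $q$ close to $3r$, $b\in(r',4)$ close to $4$, and $\gamma$ so
that
\begin{equation}\label{par}
\theta<1,\qquad
\sigma+\frac1b<\gamma<\min\Big(\frac12,\ 1-2\sigma-\frac58\theta\Big).
\end{equation}

Fix an even $\varphi\in C_c^\infty((-1,1))$ with $\varphi\ge0$ and
$\sum_{j\in\Z}\varphi(\cdot-j)=1$. A \emph{window} is a pair
$I=(K,j)\in2^\Z\times\Z$. Its scale is $K_I=K$ and its center is $\xi_I=Kj$. We
put $g_I=g_{K,j}=\varphi(D_x/K-j)g$ and define
\begin{align*}
\beta_K(g)&=K^{-\sigma}\big\|\,\|g_{K,j}\|_{L^2_x}\big\|_{\ell^b_j},\qquad
\tilde\beta_K(g)=\sum_{L\ge K}(K/L)^{\gamma-\sigma-1/b}\beta_L(g),\\
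m_I(g)&=\sum_{J:\,K_J\ge K_I}\Big(\frac{K_I}{K_J}\Big)^{\gamma}
\Big(1+\frac{|\xi_I-\xi_J|}{K_J}\Big)^{-2}\|g_J\|_{L^2_x}.
\end{align*}

\begin{lemma}\label{lem:emb}
We have $\sum_K\beta_K(g)^b\lesssim\|g\|_{\hat L^r}^b$.
\end{lemma}

The proof is in Appendix B. It follows that
$\tilde\beta_K(g)\lesssim\|g\|_{\hat L^r}$ and that $\tilde\beta_K(g)\to0$ as
$K\to\infty$.

\begin{lemma}\label{lem:env}
The numbers $m_I=m_I(g)$ have the following properties.

\noindent(i) $\|g_I\|_{L^2_x}\le m_I$ and
$\|m_{K,j}\|_{\ell^b_j}\lesssim K^\sigma\tilde\beta_K(g)$.

\noindent(ii) If $K_I\le K_J$ and $|\xi_I-\xi_J|\lesssim K_J$, then
$m_J\lesssim(K_J/K_I)^\gamma m_I$. If in addition $K_I\sim K_J$, then
$m_I\sim m_J$.

\noindent(iii) If $0\ne g\in L^2_x$, then
$m_{K,j}\ge c(g)\jb{j}^{-\gamma}$ for all $K\ge1$, with $c(g)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:env}]
By Schur's test, the terms with $K_J=L$ have $\ell^b_j$ norm at most
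$C(K/L)^{\gamma-1/b}L^\sigma\beta_L$. This gives (i). The first part of (ii) is
a termwise comparison. For the second part, note also that $\|g_{J'}\|_{L^2_x}$
is bounded by a sum of $O(1)$ terms $\|g_{J''}\|_{L^2_x}$ with
$K_{J''}=2K_{J'}$ and $|\xi_{J''}-\xi_{J'}|\lesssim K_{J'}$. For (iii), keep
only the term $J=(L,0)$ with $L\sim L_0K\jb{j}$, where $L_0$ is so large that
$\|g_{L,0}\|_{L^2_x}\ge\|g\|_{L^2_x}/2$ for $L\ge L_0$.
\end{proof}

\section{Nonlinear estimates}

Recall that \eqref{NLS} is globally well-posed in $H^2$, see \cite{C}. This
section is devoted to the following a priori estimate.

\begin{proposition}\label{prop:main}
For all $E,\lambda>0$ there exists $\eps>0$ with the following property. Let
$u\in C(\R;H^2)$ be a solution with $\|u(0)\|_{\hat L^r}\le E$, and put
$m_I=m_I(u(0))$. Let $T>0$ and $K_*\in2^\Z$. Suppose that for each $K\ge K_*$,
\begin{equation}\label{alt}
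\tilde\beta_K(u(0))\le\eps\quad\text{or}\quad
\sup_j\|u_{K,j}\|_{L^\infty([0,T]\times\R)}\le\eps K^{1/r}.
\end{equation}
Then, on $[0,T]\times\R$, all windows with $K_I\ge K_*$ satisfy
\begin{equation}\label{con1}
\|u_I\|_{L^\infty_tL^2_x}\le2m_I,\qquad
\|u_I\|_{L^{\alpha+3}}^{\alpha+3}\lesssim K_Im_I^4 .
\end{equation}
Moreover, for every interval $S\subset[0,T]$ with $|S|\le K_*^{-2}$,
\begin{equation}\label{con2}
\|u\|_{L^{3r,\infty}(S\times\R)}\le\lambda .
\end{equation}
\end{proposition}

By scaling we may assume $K_*=1$, and we consider only windows with $K_I\ge1$.
Call a pair $(I,J)$ with $K_I\le K_J$ \emph{separated} if
$|\xi_I-\xi_J|\ge3K_J$, and \emph{admissible} if it is separated or $K_I=K_J$.
Let $A\ge1$. We make the following bootstrap assumptions on $[0,T']\times\R$,
where $T'\le T$, for all windows and all admissible pairs:
\begin{align}
\|u_I\|_{L^\infty_tL^2_x}&\le4m_I,\label{B1}\\
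\|u_I\|_{L^{\alpha+3}}^{\alpha+3}&\le AK_Im_I^4,\label{B2}\\
\sup_h\|\pt_x(u_I\bar u_J^h)\|_{L^2}^2&\le
A(K_J+|\xi_I-\xi_J|)m_I^2m_J^2.\label{B3}
\end{align}
In this section, implicit constants may depend on $\alpha$, $E$ and the fixed
cut-off functions. They depend on $A$ only when we write $\lesssim_A$. The
symbol $o(1)$ denotes a quantity which tends to zero as $\eps\to0$ for fixed
$A$ and $E$, uniformly in everything else.

We record the consequences of these assumptions. Lemma \ref{lem:env},
\eqref{alt}, \eqref{B1} and Bernstein's inequality give
\begin{equation}\label{amp}
\|m_{K,j}\|_{\ell^b_j}\lesssim K^\sigma,\qquad
\|u_I\|_{L^\infty}\lesssim\min\big(\eps K_I^{1/r},\,K_I^{1/2}m_I\big).
\end{equation}
For a separated pair, $u_I\bar u_J^h$ has frequencies of size
$|\xi_I-\xi_J|$. Hence
\begin{equation}\label{tr}
\sup_h\|u_Iu_J^h\|_{L^2}^2\lesssim_A\frac{m_I^2m_J^2}{|\xi_I-\xi_J|}.
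\end{equation}
The inequality $\|g\|_{L^4_x}^4\lesssim\|g\|_{L^1_x}^2\|g'\|_{L^2_x}^2$ with
$g=|u_I|^2$ yields
\begin{equation}\label{L8}
\|u_I\|_{L^8}\lesssim_AK_I^{1/8}m_I .
\end{equation}

Any window $I$ can be \emph{normalized} to $(1,0)$ by a scaling and a Galilean
transformation, after which we discard the windows smaller than $I$. This
translates all the centers by the same amount. Since \eqref{B1}--\eqref{L8} and
Lemma \ref{lem:env} (ii) are scale invariant and involve only differences of
centers, the lemmas below apply to the transformed solution as well. We write
$m=m_{1,0}$, so that $m\lesssim1$.

\subsection{Stein-Tomas type estimate for the nonlinear flow}
Let $P_{\le K}=\psi(D_x/K)$, where $\psi\in C_c^\infty((-2,2))$ equals $1$ on
$[-1,1]$.

\begin{lemma}\label{lem:ST}
There exists $\eps_1\sim\eps^{1-b/4}$ such that the following hold.

\noindent(i) For $K\ge1$ and $h\in\R$,
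$\||u^h|^2-|u|^2\|_{L^2}\lesssim_AK^{2\sigma-1/2}(1+K|h|)$.

\noindent(ii) For $\tau\ge\eps_1$,
$|\{(t,x):|u|>\tau\}|\lesssim_A\eps_1^{3r-4}\tau^{-3r}$.

\noindent(iii) If $S\subset[0,T']$ and $|S|\le1$, then
$\|u\|_{L^{3r,\infty}(S\times\R)}=o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ST}]
Fix $K\ge1$ and write
\[
P_{\le K}|u|^2=\sum_jF_j,\qquad
F_j=\sum_{|l-j|\le3}P_{\le K}(u_{K,j}\bar u_{K,l}).
\]
The function $\tilde F_j=|F_j|+K^{-1}|\pt_xF_j|$ is bounded by an average of
translates of $C\sum_{|l-j|\le3}|u_{K,l}|^2$. Therefore \eqref{tr} gives
\begin{equation}\label{HLS}
\sum_{|j-j'|\ge10}\iint\tilde F_j\tilde F_{j'}\lesssim_A
\frac1K\sum_{j\ne j'}\frac{m_{K,j}^2m_{K,j'}^2}{|j-j'|}
\lesssim\frac1K\|m_{K,j}\|_{\ell^b_j}^4\lesssim K^{4\sigma-1}.
\end{equation}
The middle step is Young's inequality and uses $2<b<4$. It plays the role of
the Hardy-Littlewood-Sobolev inequality in Proposition \ref{prop:lin}. By
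\eqref{B3}, we also have $\sum_j\|\pt_xF_j\|_{L^2}^2\lesssim_AK^{1+4\sigma}$.
Thus $\|\pt_xP_{\le K}|u|^2\|_{L^2}\lesssim_AK^{2\sigma+1/2}$. Summing over
larger scales, and using $\sigma<1/4$, we get
\begin{equation}\label{high}
\|(1-P_{\le K})|u|^2\|_{L^2}\lesssim_AK^{2\sigma-1/2}.
\end{equation}
These two bounds prove (i).

By \eqref{amp}, $\sum_j\|F_j\|_{L^\infty}^2\lesssim\eps^{4-b}K^{4/r}$. Expand
$(\sum_j|F_j|)^2$. Use this bound for the terms with $|j-j'|<10$, and use
\eqref{HLS} for the others. Together with \eqref{high}, this gives
\[
|u|^2\le\tfrac12\eps_1^2K^{2/r}+g_K,\qquad
\|g_K\|_{L^2}\lesssim_AK^{2\sigma-1/2}.
\]
Given $\tau\ge\eps_1$, take the largest $K$ with $\eps_1K^{1/r}\le\tau$. Then
$|\{|u|>\tau\}|\lesssim_A\tau^{-4}K^{4\sigma-1}$. This is (ii), because
$r(4\sigma-1)=4-3r$.

Finally, take $K=1$. Then $\|F_j\|_{L^\infty_tL^2_x}\lesssim m_{1,j}^2$, so
\eqref{HLS} and \eqref{high} give $\|u\|_{L^4(S\times\R)}\lesssim_A1$. Hence
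the bound in (ii) holds on $S\times\R$ for $\tau<\eps_1$ as well, and (iii)
follows.
\end{proof}

Put $B=|u|\mathbf 1_{\{|u|>\eps_1\}}$. By (ii),
$\|B\|_{L^p}^p\lesssim_A\eps_1^{p-4}$ for $4<p<3r$. In particular,
\begin{equation}\label{B}
|u|\le\eps_1+B,\qquad\|B\|_{L^\alpha}+\|B\|_{L^q}=o(1).
\end{equation}

\subsection{Estimates on distant frequencies}
For an integer $\Lambda\ge1$ let $\Pi_\Lambda u=\sum_{|j|\le\Lambda}u_{1,j}$.
The symbol of $\Pi_\Lambda$ equals $1$ on $[-\Lambda,\Lambda]$.

\begin{lemma}\label{lem:far}
Fix $\Lambda$, and fix $\phi\in C_c^\infty$ supported in
$[-\Lambda,\Lambda]$. Put $G=\Pi_\Lambda u$ and $H=u-\Pi_{\Lambda+5}u$. Then
\begin{align}
\|HG^*\|_{L^2}&\lesssim_Am^2,\label{far1}\\
\iint|H|^{2r}(G^*)^2&=o(1)m^2,\label{far2}\\
\iint\big|\phi(D_x)(|u|^{2r}H)\big|\,G^*&=o(1)m^2.\label{far3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:far}]
Let $H=\sum_{L\ge1}H_L$ be the inhomogeneous Littlewood-Paley decomposition.
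Each $H_L$ is a sum of $O(1)$ convolutions of functions $u_J$ with kernels
bounded in $L^1_x$. Here $K_J\sim|\xi_J|\sim L$, and $J$ is separated from all
$(1,j)$ with $|j|\le\Lambda$. Indeed, we may take $K_J=1$ for bounded $L$ and
$K_J=L/16$ for large $L$. For these windows,
$m_J\lesssim\mu_L:=\min(L^\sigma,L^\gamma m)$. By \eqref{amp}--\eqref{L8},
\begin{equation}\label{HL}
\begin{aligned}
\|H_LG^*\|_{L^2}&\lesssim_AL^{-1/2}\mu_Lm,&
\|H_L\|_{L^8}&\lesssim_AL^{1/8}\mu_L,\\
\|H_L\|_{L^\infty}&\lesssim\eps L^{1/r},&
\|G^*\|_{L^\infty}&\lesssim m .
\end{aligned}
\end{equation}
Since $\gamma<1/2$, we obtain \eqref{far1}.

For $2\le p\le8$, H\"older's inequality and \eqref{HL} give
\[
\iint|H_L|^p(G^*)^2\lesssim_AL^{p\sigma-1+(p-2)/3}m^2 .
\]
At $p=2r$ the exponent of $L$ is $(1-r)/3<0$. Take $p$ slightly below $2r$ and
estimate the remaining factor $|H_L|^{2r-p}$ in $L^\infty$. We get
$\iint|H_L|^{2r}(G^*)^2=o(1)L^{-c}m^2$ for some $c>0$. Minkowski's inequality
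with respect to the measure $(G^*)^2dxdt$ yields \eqref{far2}.

We turn to \eqref{far3}. By the frequency supports,
$\phi(D_x)(|u|^{2r}H_L)=\phi(D_x)(V_LH_L)$, where
$V_L=\tilde\psi(D_x/L)|u|^{2r}$ for a fixed
$\tilde\psi\in C_c^\infty(\R\setminus\{0\})$. The kernel of
$\tilde\psi(D_x/L)$ has mean zero, and
\[
\big||u^h|^{2r}-|u|^{2r}\big|\lesssim
\big(\eps_1+B+B^h\big)^{2r-2}\,\big||u^h|^2-|u|^2\big| .
\]
Hence Lemma \ref{lem:ST} (i) with $K=L$ and \eqref{B} show that
$|V_L|\le V_L'+V_L''$, where
\[
\|V_L'\|_{L^2}+\|V_L''\|_{L^a}=o(1)L^{2\sigma-1/2},\qquad
\frac1a=\frac12+\frac{2r-2}q=\frac12+\frac{3\theta}8 .
\]
Since $1/a'=(1-\theta)/2+\theta/8$, interpolation in \eqref{HL} gives
$\|H_LG^*\|_{L^{a'}}\lesssim_AL^{-1/2+5\theta/8+\gamma}m^2$. Therefore the left
side of \eqref{far3} is bounded by
\[
C\sum_L\iint|V_LH_L|\,G^*\le o(1)m^2\sum_LL^{2\sigma-1+5\theta/8+\gamma}.
\]
The series converges by \eqref{par}.
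\end{proof}

\subsection{Localized mass and momentum}
Fix a real $\chi\in C_c^\infty$ and an integer $\Lambda$ such that $\chi$ is
supported in $[-\Lambda,\Lambda]$. Put
\[
w=\chi(D_x)u,\qquad W=\Pi_{\Lambda+5}u,\qquad U=\Pi_{\Lambda+10}u,
\]
and define
\begin{gather*}
\Theta=U^*,\qquad\Omega=|u-U|\,W^*,\\
N(x)=\int\!\!\int\jb{y}^{-2}\jb{z}^{-2}
\big|\pt_x\big(U(x+y)\bar U(x+z)\big)\big|\,dydz .
\end{gather*}
Then $|U|+W^*\lesssim\Theta$, $N\lesssim\Theta^2$ and
$N(x+y)\lesssim\jb{y}^4N(x)$. By \eqref{B1}--\eqref{amp} and \eqref{far1},
\begin{equation}\label{norms}
\begin{gathered}
\|\Theta\|_{L^\infty}\lesssim\min(\eps,m),\qquad
\|\Theta\|_{L^\infty_tL^2_x}\lesssim m,\\
\|\Theta\|_{L^{\alpha+3}}^{\alpha+3}+\|N\|_{L^2}^2+\|\Omega\|_{L^2}^2
\lesssim_Am^4 .
\end{gathered}
\end{equation}
The function $N$ measures the local distance from $U$ to a plane wave. Put
$\delta=N/\Theta\lesssim\Theta$, with $\delta=0$ at times when $U\equiv0$.

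\begin{lemma}\label{lem:pw}
For each $(t,x)$ there is a real number $\xi=O(1)$ such that, for each fixed
smooth function $\phi$ and all $y\in\R$,
\[
\phi(D_x)U(x+y)=\phi(\xi)e^{i\xi y}U(x)+O(\jb{y}^3\delta(x)).
\]
\end{lemma}

We prove this lemma in Appendix A. On the set $\{U\ne0\}$, define
\[
\rho=|U|^2,\qquad v=\Im(U_x/U),\qquad Q=\Re(U_{xx}/U)+v^2 .
\]
The lemma gives $U_x=i\xi U+O(\delta)$ and $U_{xx}=-\xi^2U+O(\delta)$. It
follows that
\begin{equation}\label{hyd}
|\rho_x|\lesssim|U|\delta,\qquad|v-\xi|\lesssim\delta/|U|,\qquad
|v_x|+|Q|\lesssim N/\rho .
\end{equation}
Expressions such as $\rho^{r+1}c(v)$ are defined to be zero where $U=0$.

The mass and momentum densities of $w$ and their linear currents are
\[
\cM_0=|w|^2,\quad\cM_1=\Im(\bar ww_x),\quad
\cJ_0=2\cM_1,\quad\cJ_1=|w_x|^2-\Re(\bar ww_{xx}).
\]
Let $p_k(\xi)=\xi^k\chi(\xi)^2$ for $k=0,1$. By Lemma \ref{lem:pw} and
\eqref{hyd},
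\begin{equation}\label{MJ}
\cM_k=\rho\,p_k(v)+O(N),\qquad\cJ_k=2v\rho\,p_k(v)+O(N).
\end{equation}

\begin{lemma}\label{lem:bal}
For $k=0,1$ we have $\pt_t\eta_k+\pt_x\zeta_k=R_k$, where
\begin{gather*}
\eta_k=\cM_k+\eta_k^\sharp,\qquad
\eta_k^\sharp=\frac{\rho^{r+1}p_k''(v)}{2r+2},\\
\zeta_k=\cJ_k+2v\eta_k^\sharp+\frac r{r+1}\rho^{r+1}p_k'(v)+e_k,
\end{gather*}
and
\[
|e_k|\lesssim\min\big(\Theta^{2r+2},\,\Theta^{2r}(N+\Omega^*)\big),\qquad
\|R_k\|_{L^1}=o(1)m^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bal}]
We drop the index $k$. Write $X\equiv Y$ if $X-Y=\pt_xe+R$ with $e$ and $R$ as
in the statement. By \eqref{norms}, terms of size
$O(\Theta^{2r-2}N(N+\Omega))$ are acceptable in $R$.

There is a Schwartz kernel with $\kappa(z,y)=\overline{\kappa(y,z)}$ such that
$\cM=\cB(W,W)$, where
\[
\cB(g_1,g_2)(x)=\int\!\!\int\kappa(y,z)g_1(x+y)\bar g_2(x+z)\,dydz .
\]
The form $\cB(g_1,g_2)$ is a combination of products of $\chi(D_x)g_1$, the
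conjugate of $\chi(D_x)g_2$, and their first derivatives. Also,
$\int\!\!\int\kappa(y,z)e^{i\xi(y-z)}dydz=p(\xi)$. The equation gives
\[
\pt_t\cM+\pt_x\cJ=2\Im\cB(f(u),W).
\]
Let $Y_1$ and $Y_2$ be the restrictions of $|u|^{2r}-\rho^r$ to the set
$\{|u-U|\le\Theta\}$ and to its complement, respectively. Then
\[
f(u)=|u|^{2r}(u-W)+Y_2W+Y_1W+\rho^rW .
\]

{\bf Step 1.} We show that the first three terms are negligible. For the first,
this is \eqref{far3}. Since $|Y_2|\lesssim|u-U|^{2r}$, the second is handled by
\eqref{far2} with $\Lambda+5$ in place of $\Lambda$. For the third we use the
identity
\begin{equation}\label{shift}
g(x+s)=g(x)+\pt_x\int_0^sg(x+s')\,ds'
\end{equation}
with $s=y$ and $g(x)=Y_1(x)W(x)\bar W(x+z-y)$. It gives
\[
\Im\cB(Y_1W,W)=Y_1\Im\big(W\overline{p(D_x)W}\big)+\pt_xe,
\]
where $|e|\lesssim\int\jb{s}^{-20}\big(|Y_1|(W^*)^2\big)(x+s)\,ds$. We have
$|Y_1|\lesssim\Theta^{2r-1}\min(\Theta,|u-U|)$, so $e$ is acceptable. By Lemma
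\ref{lem:pw}, $p(D_x)W=p(\xi)W+O(\delta)$, and $p(\xi)$ is real. Thus the other
term is $O(|Y_1||W|\delta)=O(\Theta^{2r-2}\Omega N)$.

{\bf Step 2.} We compute the main term. Put
$G_{y,z}(x)=(\rho^r)_x(x)W(x+y)\bar W(x+z)$. The symmetry of $\kappa$ gives
\begin{align*}
2\Im\cB(\rho^rW,W)
&=-i\int\!\!\int\kappa(y,z)\big(\rho^r(x+y)-\rho^r(x+z)\big)
W(x+y)\bar W(x+z)\,dydz\\
&=-i\int\!\!\int\kappa(y,z)\int_z^yG_{y-s,z-s}(x+s)\,ds\,dydz .
\end{align*}
By \eqref{hyd}, $|(\rho^r)_x|\lesssim\Theta^{2r-2}N$. So \eqref{shift} allows
us to replace the argument $x+s$ by $x$, at the cost of $\pt_xe$ with
$e=O(\Theta^{2r}N)$. Let $\pi$ be the symbol of $\Pi_{\Lambda+5}$. By Lemma
\ref{lem:pw},
\[
W(x+y-s)\bar W(x+z-s)=\pi(\xi)^2\rho(x)e^{i\xi(y-z)}+O(N(x)),
\]
with a constant which grows polynomially in $y$ and $z$. Now
$\pi^2p'=p'$ and $\rho|p'(\xi)-p'(v)|\lesssim N$. Together with Step 1, we
obtain
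\begin{equation}\label{bal1}
\pt_t\cM+\pt_x\cJ\equiv-p'(v)\rho\,(\rho^r)_x
=-\frac r{r+1}p'(v)\,(\rho^{r+1})_x .
\end{equation}

{\bf Step 3.} We differentiate the correction. Let $F=\Pi_{\Lambda+10}f(u)$,
so that $iU_t+U_{xx}=F$. On $\{U\ne0\}$,
\[
\rho_t=-2(\rho v)_x+2\Im(\bar UF),\qquad
v_t=-2vv_x+Q_x-\pt_x\Re(F/U).
\]
Put $c=p''/(2r+2)$, so that $\eta^\sharp=\rho^{r+1}c(v)$. Then
\begin{equation}\label{bal2}
\pt_t\eta^\sharp+\pt_x(2v\eta^\sharp)
=-2r\rho^{r+1}c(v)v_x+\rho^{r+1}c'(v)Q_x+O\big(\Theta^\alpha(|F|+|F_x|)\big).
\end{equation}
By \eqref{hyd},
\[
\rho^{r+1}c'(v)Q_x=\pt_x\big(\rho^{r+1}c'(v)Q\big)+O(\rho^{r-1}N^2),\qquad
\rho^{r+1}c'(v)Q=O(\Theta^{2r}N).
\]
The zeros of $U$ cause no difficulty. Each expression differentiated here is
$O(|U|^{2r})$ and its derivative is $O(|U|^{2r-2})$. As $r>1$, its extension by
zero is $C^1$.

The $L^1$ norm of the last term in \eqref{bal2} is at most
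$C\iint\Theta^\alpha|u|^\alpha$. With $\tilde U=\Pi_{\Lambda+15}u$, we have
\[
|u|^\alpha\lesssim B^\alpha+\eps_1^{\alpha-2}|u-\tilde U|^2+|\tilde U|^\alpha .
\]
Each of these terms contributes $o(1)m^2$. This follows from \eqref{B} for the
first, and from \eqref{far1} with $\Lambda+10$ for the second. For the third we
use \eqref{B2}, \eqref{amp} and $2\alpha>\alpha+3$. Hence
\[
\pt_t\eta^\sharp+\pt_x(2v\eta^\sharp)\equiv-\frac r{r+1}\rho^{r+1}p''(v)v_x .
\]
Adding \eqref{bal1}, the right sides combine to
$-\frac r{r+1}\pt_x(\rho^{r+1}p'(v))$. This proves the lemma.
\end{proof}

\subsection{Interaction estimates}
Suppose that $\pt_t\eta+\pt_x\zeta=R$ and
$\pt_t\tilde\eta+\pt_x\tilde\zeta=\tilde R$, where
$\eta,\zeta,\tilde\eta,\tilde\zeta\in L^\infty_t(L^1_x\cap L^\infty_x)$.
Differentiating $\int\!\!\int_{x>y}\eta(x)\tilde\eta(y)\,dxdy$ in time, after
mollifying in space if necessary, we find
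\begin{equation}\label{int}
\Big|\iint(\zeta\tilde\eta-\eta\tilde\zeta)\Big|\le
2\big(\|\eta\|_{L^\infty_tL^1_x}+\|R\|_{L^1}\big)
\big(\|\tilde\eta\|_{L^\infty_tL^1_x}+\|\tilde R\|_{L^1}\big).
\end{equation}
Integration by parts gives the identity of \cite{PV}:
\begin{equation}\label{PVid}
\int\big(\cJ_1\cM_0^h-\cM_1\cJ_0^h+\cJ_1^h\cM_0-\cM_1^h\cJ_0\big)\,dx
=2\int|\pt_x(w\bar w^h)|^2dx .
\end{equation}
Note also that Lemma \ref{lem:bal} and \eqref{norms} imply
\begin{equation}\label{size}
|\eta_k-\cM_k|+|\zeta_k-\cJ_k|\lesssim\Theta^{2r+2}\lesssim\eps^{2r}\Theta^2,
\qquad\|\eta_k\|_{L^\infty_tL^1_x}\lesssim m^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We may assume $u\ne0$. We claim that if $\eps$ is small depending on $A$ and
$E$, then \eqref{B1} holds with $2$ in place of $4$, and \eqref{B2} and
\eqref{B3} hold with a constant $C_*$, independent of $A$, in place of $A$.

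{\bf Step 1.} Normalize $I$ and take $\chi=\varphi$, so that $w=u_I$.
Integrating the balance law for $\eta_0$ and using \eqref{size}, we get
$\|u_I(t)\|_{L^2_x}^2\le(1+o(1))m^2$. This improves \eqref{B1}.

{\bf Step 2.} We improve \eqref{B2}, again with $\chi=\varphi$. Expand
$\zeta_1\eta_0-\eta_1\zeta_0$ and use \eqref{MJ} in the cross terms. The terms
containing $\eta_0^\sharp$ and $\eta_1^\sharp$ cancel, and
$p_1'p_0-p_1p_0'=\chi^4$. Thus
\begin{align*}
\zeta_1\eta_0-\eta_1\zeta_0={}&\cJ_1\cM_0-\cM_1\cJ_0
+\frac r{r+1}\rho^{r+2}\chi(v)^4\\
&+O\big(\Theta^{2r+2}(N+\Omega^*)+\Theta^{4r+4}\big).
\end{align*}
Since $\alpha+3=2r+4$, we have
$\iint\Theta^{4r+4}\lesssim_A\eps^{2r}m^4$ by \eqref{norms}. So the error term
has $L^1$ norm $o(1)m^4$. The integral of $\cJ_1\cM_0-\cM_1\cJ_0$ is
nonnegative by \eqref{PVid} with $h=0$. Hence \eqref{int} gives
$\iint\rho^{r+2}\chi(v)^4\lesssim m^4$. It is here that we use the defocusing
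sign. By Lemma \ref{lem:pw} and \eqref{hyd}, $w=\chi(v)U+O(\delta)$, and so
\[
|w|^{\alpha+3}\lesssim\rho^{r+2}\chi(v)^4+\Theta^{2r}N^2 .
\]
Therefore $\|u_I\|_{L^{\alpha+3}}^{\alpha+3}\lesssim m^4$, as required.

{\bf Step 3.} We improve \eqref{B3} when $K_I\le K_J$ and
$d:=|\xi_I-\xi_J|\ge C_0K_J$, where $C_0\ge50$ is chosen below. Apply Lemma
\ref{lem:bal} with $k=0$ and $\chi=\varphi$ to the normalized window $I$, and
return to the original variables. We get $\pt_t\eta_I+\pt_x\zeta_I=R_I$ with
$\|R_I\|_{L^1}=o(1)m_I^2$ and
\begin{align*}
\eta_I&=|u_I|^2+O(\eps^{2r}\Theta_I^2),\\
\zeta_I&=2\xi_I\eta_I+2\Im\big(\bar u_I(\pt_x-i\xi_I)u_I\big)
+O(\eps^{2r}K_I\Theta_I^2).
\end{align*}
Here $\Theta_I$ is bounded by an average of translates of $C\sum|u_{I'}|$, the
sum being over $K_{I'}=K_I$ and $|\xi_{I'}-\xi_I|\le11K_I$. The same holds for
$J$. By \eqref{tr},
$\sup_h\|\Theta_I\Theta_J^h\|_{L^2}^2\lesssim_Am_I^2m_J^2/d$.

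Let $X=\sup_h\|u_Iu_J^h\|_{L^2}^2$, which is finite. The operator
$\pt_x-i\xi_I$ acts on $u_I$ as convolution with a kernel of $L^1_x$ norm
$O(K_I)$, and likewise for $J$. Applying \eqref{int} to $\eta_I$ and
$\eta_J^h$, and taking the supremum in $h$, we obtain
\[
2dX\le(C+o(1))m_I^2m_J^2+C_1K_JX,
\]
where $C_1$ depends only on $\varphi$. Take $C_0=\max(50,C_1)$. Then
$X\lesssim m_I^2m_J^2/d$, and Bernstein's inequality gives the desired bound.

{\bf Step 4.} Let $K_I=K_J$ and $|\xi_I-\xi_J|<C_0K_J$. Normalize $I$ and take
$\chi=1$ on $[-C_0-1,C_0+1]$. Apply \eqref{int} to the pairs
$(\eta_1,\eta_0^h)$ and $(\eta_1^h,\eta_0)$, and add the results. By
\eqref{PVid} and \eqref{size},
\[
\|\pt_x(w\bar w^h)\|_{L^2}^2\lesssim
m^4+\|\Theta\|_{L^{\alpha+3}}^{\alpha+3}\lesssim m^4 .
\]
The last constant is independent of $A$, because Step 2 applies to all windows.
Since $u_I$ and $u_J$ are convolutions of $w$ with kernels bounded in $L^1_x$,
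the desired bound follows.

It remains to treat $K_I<K_J$ and $3K_J\le|\xi_I-\xi_J|<C_0K_J$. Fix $k_0$ with
$2^{k_0}\ge C_0$ and put $K'=\max(K_I,2^{-k_0}K_J)$. Then $u_J$ is a sum of
$O(1)$ convolutions of functions $u_{J'}$ with $K_{J'}=K'$,
$m_{J'}\sim m_J$ and $K_J\le|\xi_I-\xi_{J'}|\lesssim K_J$. Either $K'=K_I$ or
$|\xi_I-\xi_{J'}|\ge C_0K'$. In both cases the pair $(I,J')$ has already been
treated. This proves the claim.

{\bf Step 5.} Take $A=2C_*$. Since $\gamma<1$, Lemma \ref{lem:env} (iii) gives
$\|g_I\|_{H^1}\le C(u)m_I\|g\|_{H^2}$ for all $g\in H^2$ and $K_I\ge1$.
Consequently, the best constants in \eqref{B1}--\eqref{B3} are finite and
depend continuously on $T'$. At $T'=0$ they are at most $1$, $0$ and $0$. By
the claim and continuity, the improved bounds hold for $T'=T$. This proves
\eqref{con1}. After decreasing $\eps$, Lemma \ref{lem:ST} (iii) gives
\eqref{con2}.
\end{proof}

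\section{Proof of main theorems}

In this section $\lambda_0$ is the constant in \eqref{lip}. We denote by
$\eps(E)$ the constant of Proposition \ref{prop:main} for
$\lambda=\lambda_0$. If $u$ is a solution, then so is
$\overline{u(t_0-t)}$. Since $\varphi$ is even, $\beta_K$ and $\tilde\beta_K$
are invariant under complex conjugation. Thus the proposition can be used in
both time directions.

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Let $u_0\in\hat L^r$ and $E=\|u_0\|_{\hat L^r}+1$. The functionals
$\tilde\beta_K$ are seminorms, uniformly bounded on $\hat L^r$, and
$\tilde\beta_K(u_0)\to0$ as $K\to\infty$. Hence there exist $K_*$ and an open
ball $\mathcal V\subset\hat L^r$ around $u_0$ such that
$\|g\|_{\hat L^r}\le E$ and $\tilde\beta_K(g)\le\eps(E)$ for all
$g\in\mathcal V$ and $K\ge K_*$.

If $g\in\mathcal V$ has compact Fourier support, then $g\in H^2$, and its $H^2$
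solution $u_g$ is global. By Proposition \ref{prop:lin}, $u_g$ is also a
solution in our sense. The first alternative in \eqref{alt} holds for every
$T$. Therefore $\|u_g\|_{L^{3r,\infty}(S\times\R)}\le\lambda_0$ for all
intervals with $|S|\le K_*^{-2}$.

We now apply \eqref{lip} on consecutive intervals of this length, first with
$\tilde u=0$ and then to differences. For every $T$, it shows that the map
$g\mapsto u_g$ is bounded and Lipschitz with values in
$C([-T,T];\hat L^r)\cap L^{3r}([-T,T]\times\R)$. Data with compact Fourier
support are dense in $\mathcal V$, so the map extends to $\mathcal V$. By
\eqref{inh}, the limits are solutions. Uniqueness was noted after \eqref{lip}.
\end{proof}

\begin{remark}\label{rem:rough}
Proposition \ref{prop:main} now holds for all $\hat L^r$ solutions, with
$\eps/2$ in place of $\eps$. To see this, approximate $u(0)$ by its frequency
truncations. The corresponding solutions converge in
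$C([0,T];\hat L^r)\cap L^{3r}$. The seminorms $\tilde\beta_K(g)$,
$K_I^{-\sigma}m_I(g)$ and $K_I^{-1/r}\|g_I\|_{L^\infty_x}$ are all bounded by
$C\|g\|_{\hat L^r}$. So the approximations eventually satisfy \eqref{alt}, and
the conclusions pass to the limit.
\end{remark}

\subsection{Scattering}
We first show that every solution decays at each fixed frequency scale. This
does not require \eqref{liminf}.

\begin{lemma}\label{lem:decay}
Let $u$ be a solution given by Theorem \ref{thm:gwp}. For every $K_0>0$,
\[
\lim_{t\to\infty}\ \sup_{I:\,K_I\ge K_0}K_I^{-1/r}\|u_I(t)\|_{L^\infty_x}=0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
By Remark \ref{rem:rough}, there is $K_*$ such that \eqref{con1} and
\eqref{con2} hold for all $T$, with $m_I=m_I(u_0)$. Fix $I$ with
$K_I\ge K_*$.

By \eqref{con2}, $f(u)$ is bounded in $L^{3r/\alpha,\infty}(S\times\R)$,
uniformly over intervals of length $K_*^{-2}$. Since $3r/\alpha>1$, it is also
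bounded in $L^{a_1}+L^{a_2}$ for some $a_1,a_2\in(1,\infty)$. By Bernstein's
inequality and the equation, $u_I$ is therefore uniformly continuous on
$[0,\infty)\times\R$. It also belongs to
$L^{\alpha+3}([0,\infty)\times\R)$. Hence $\|u_I(t)\|_{L^\infty_x}\to0$.

Next, $K_I^{-1/r}\|u_I(t)\|_{L^\infty_x}\lesssim K_I^{-\sigma}m_I$ for all
$t\ge0$. By Lemma \ref{lem:env} (i), the right side exceeds any given positive
number for only finitely many $I$ with $K_I\ge K_*$. This proves the assertion
for these windows. If $K_0\le K_I<K_*$, then $u_I$ is a convolution of a sum of
$O(1)$ functions $u_J$ with $K_J=K_*$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Take $t_n\to\infty$ and $E$ with $\|u(t_n)\|_{\hat L^r}\le E$. Put
$\eps=\eps(E)/2$.

{\bf Step 1.} We show that $u(t_n)$ is small at small scales. By Lemma
\ref{lem:emb} and a diagonal argument, we may assume that $\beta_K(u(t_n))$
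converges to some $\beta_K^\infty$ for every $K$. By Fatou's lemma,
$\sum_K(\beta_K^\infty)^b<\infty$. By dominated convergence,
\[
\lim_{n\to\infty}\tilde\beta_K(u(t_n))
=\sum_{L\ge K}(K/L)^{\gamma-\sigma-1/b}\beta_L^\infty ,
\]
and the right side tends to zero as $K\to0$. So there is $K_0$ such that
\begin{equation}\label{small}
\lim_{n\to\infty}\tilde\beta_K(u(t_n))<\eps\qquad\text{for each }K\le K_0 .
\end{equation}

{\bf Step 2.} By Lemma \ref{lem:decay}, there is $T_0$ such that
\begin{equation}\label{large}
\|u_I(t)\|_{L^\infty_x}\le\eps K_I^{1/r}\qquad
\text{for }t\ge T_0\text{ and }K_I\ge K_0 .
\end{equation}
Let $S\subset[T_0,\infty)$ be a compact interval. Choose $K_*\le K_0$ with
$|S|\le K_*^{-2}$. By \eqref{small}, we can take $n$ so large that
$S\subset[T_0,t_n]$ and $\tilde\beta_K(u(t_n))\le\eps$ for the finitely many
$K\in[K_*,K_0]$.

Consider the solution $\overline{u(t_n-t)}$ on $[0,t_n-T_0]$. It satisfies the
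first alternative in \eqref{alt} for $K_*\le K\le K_0$. By \eqref{large}, it
satisfies the second for $K>K_0$. Remark \ref{rem:rough} now gives
\[
\|u\|_{L^{3r,\infty}(S\times\R)}\le\lambda_0 .
\]
The point is that $T_0$ does not depend on $S$.

{\bf Step 3.} Apply \eqref{lip} with $\tilde u=0$ on $S=[T_0,T]$ and let
$T\to\infty$. We obtain
$\|u\|_{L^{3r}([T_0,\infty)\times\R)}\lesssim\|u(T_0)\|_{\hat L^r}$. Hence
$u\in L^{3r}([0,\infty)\times\R)$. For $t<t'$, the estimate \eqref{inh} yields
\[
\|e^{-it'\pt_x^2}u(t')-e^{-it\pt_x^2}u(t)\|_{\hat L^r}
\lesssim\|u\|_{L^{3r}([t,\infty)\times\R)}^\alpha .
\]
The right side tends to zero as $t\to\infty$, so $u$ scatters forward in time.
The backward statement follows by time reversal.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:pw}}

Fix $(t,x)$ and put $g(y)=U(t,x+y)$. We may assume $g\not\equiv0$. Let
$\sgn g=g/|g|$, with value zero where $g=0$, and define
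\[
\omega=\int\jb{z}^{-2}\,\overline{g'(z)}\sgn g(z)\,dz,\qquad
\xi=-\frac{\Im\omega}{\Theta}.
\]
Since $|\omega|\le(U_x)^*\lesssim\Theta$, we have $\xi=O(1)$. The integrand in
the definition of $N$ is the modulus of
$g'(y)\overline{g(z)}+g(y)\overline{g'(z)}$. Multiply this expression by
$\jb{z}^{-2}\sgn g(z)$ and integrate in $z$. We find
\[
\int\jb{y}^{-2}|\Theta g'(y)+\omega g(y)|\,dy\le N .
\]
Testing $\Theta g'+\omega g$ against $\jb{y}^{-2}\overline{\sgn g(y)}$ then
gives $2\Theta|\Re\omega|\le N$. Since
$\Theta g'+\omega g=\Theta(g'-i\xi g)+(\Re\omega)g$, we conclude that
\[
\big((D_x-\xi)U\big)^*(x)\le\tfrac32\,\delta(x).
\]

Now take $\tilde\chi\in C_c^\infty$ equal to $1$ on the support of $\hat U$,
and put
\[
\Psi(\eta)=\tilde\chi(\eta)\,
\frac{\phi(\eta)e^{i\eta y}-\phi(\xi)e^{i\xi y}}{\eta-\xi}.
\]
Then $\|\Psi\|_{C^2}\lesssim\jb{y}^3$, so the kernel of $\Psi(D_x)$ is
$O(\jb{y}^3\jb{z}^{-2})$. The difference to be estimated is
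$\Psi(D_x)(D_x-\xi)U$ evaluated at $x$. It is therefore
$O(\jb{y}^3\delta(x))$. \qed

\section{An inclusion relation for $\hat L^r$}

Lemma \ref{lem:emb} is an embedding of $\hat L^r$ into a space of
Bourgain-Morrey type, see \cite{BV,M}. We include the short argument.

\begin{proof}[Proof of Lemma \ref{lem:emb}]
Put $G=|\hat g|^2$, $s=r'/2>1$ and $p=b/2>s$. Normalize $\|G\|_{L^s}=1$. Since
$2\sigma=1-1/s$, it suffices to bound the $\ell^p_{K,j}$ norm of
\[
K^{1/s-1}\int_{|\xi-Kj|<K}G\,d\xi .
\]
Split the integral according to whether $G\le K^{-1/s}$ or $G>K^{-1/s}$. By
H\"older's inequality, the $p$-th power of the $\ell^p$ norm of the first part
is bounded by
\[
C\int G^p\sum_{K\le G^{-s}}K^{p/s-1}\,d\xi\lesssim\int G^s\,d\xi=1 .
\]
The $\ell^1$ norm of the second part is bounded by
\[
C\int G\sum_{K>G^{-s}}K^{1/s-1}\,d\xi\lesssim\int G^s\,d\xi=1 .
\]
Since $\ell^1\subset\ell^p$, the lemma follows.
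\end{proof}

\begin{thebibliography}{99}

\bibitem{BDSW} Beceanu M., Deng Q., Soffer A. and Wu Y.,
\textit{Large global solutions for nonlinear Schr\"odinger equations I,
mass-subcritical cases}. arXiv:1809.09831.

\bibitem{BV} B\'egout P. and Vargas A.,
\textit{Mass concentration phenomena for the $L^2$-critical nonlinear
Schr\"odinger equation}. Trans. Amer. Math. Soc. {\bf 359} (2007), 5257--5282.

\bibitem{BDS} Bhimani D.G., Dhingra D. and Sohani V.K.,
\textit{Inhomogeneous NLS in negative Sobolev spaces via Fourier-Lebesgue and
modulation spaces}. arXiv:2608.30777.

\bibitem{BH} Bhimani D.G. and Hyakuna R.,
\textit{Fefferman-Stein-type estimates and fractional NLS in Fourier Sobolev
spaces}. arXiv:2607.17546.

\bibitem{C} Cazenave T., \textit{Semilinear Schr\"odinger equations}.
Courant Lecture Notes in Mathematics {\bf 10}, Amer. Math. Soc. (2003).

\bibitem{CVV} Cazenave T., Vega L. and Vilela M.C.,
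\textit{A note on the nonlinear Schr\"odinger equation in weak $L^p$ spaces}.
Commun. Contemp. Math. {\bf 3} (2001), 153--162.

\bibitem{CK} Christ M. and Kiselev A.,
\textit{Maximal functions associated to filtrations}.
J. Funct. Anal. {\bf 179} (2001), 409--425.

\bibitem{CGT} Colliander J., Grillakis M. and Tzirakis N.,
\textit{Tensor products and correlation estimates with applications to
nonlinear Schr\"odinger equations}.
Comm. Pure Appl. Math. {\bf 62} (2009), 920--968.

\bibitem{D} Dodson B.,
\textit{Global well-posedness and scattering for the defocusing,
$L^2$-critical, nonlinear Schr\"odinger equation when $d=1$}.
Amer. J. Math. {\bf 138} (2016), 531--569.

\bibitem{F} Fefferman C.,
\textit{Inequalities for strongly singular convolution operators}.
Acta Math. {\bf 124} (1970), 9--36.

\bibitem{G} Gr\"unrock A.,
\textit{Bi- and trilinear Schr\"odinger estimates in one space dimension with
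applications to cubic NLS and DNLS}.
Int. Math. Res. Not. {\bf 2005} (2005), 2525--2558.

\bibitem{HT} Hyakuna R. and Tsutsumi M.,
\textit{On existence of global solutions of Schr\"odinger equations with
subcritical nonlinearity for $\hat L^p$-initial data}.
Proc. Amer. Math. Soc. {\bf 140} (2012), 3905--3920.

\bibitem{IMT} Ifrim M., Martinez R. and Tataru D.,
\textit{Global solutions for 1D cubic defocusing dispersive equations, Part V:
low regularity NLS}. arXiv:2608.17156.

\bibitem{IT} Ifrim M. and Tataru D.,
\textit{Global solutions for 1D cubic defocusing dispersive equations: Part I}.
Forum Math. Pi {\bf 11} (2023); arXiv:2205.12212.

\bibitem{KM} Kenig C.E. and Merle F.,
\textit{Scattering for $\dot H^{1/2}$ bounded solutions to the cubic,
defocusing NLS in 3 dimensions}.
Trans. Amer. Math. Soc. {\bf 362} (2010), 1937--1962.

\bibitem{KMMV1} Killip R., Masaki S., Murphy J. and Visan M.,
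\textit{Large data mass-subcritical NLS: critical weighted bounds imply
scattering}. NoDEA Nonlinear Differential Equations Appl. {\bf 24} (2017);
arXiv:1606.01512.

\bibitem{KMMV2} Killip R., Masaki S., Murphy J. and Visan M.,
\textit{The radial mass-subcritical NLS in negative order Sobolev spaces}.
Discrete Contin. Dyn. Syst. {\bf 39} (2019), 553--583.

\bibitem{M} Masaki S.,
\textit{Two minimization problems on non-scattering solutions to
mass-subcritical nonlinear Schr\"odinger equation}. arXiv:1605.09234.

\bibitem{MS} Masaki S. and Segata J.,
\textit{On the well-posedness of the generalized Korteweg-de Vries equation in
scale-critical $\hat L^r$-space}. Anal. PDE {\bf 9} (2016), 699--725.

\bibitem{OW} Oh T. and Wang Y.,
\textit{Global well-posedness of the one-dimensional cubic nonlinear
Schr\"odinger equation in almost critical spaces}.
J. Differential Equations {\bf 269} (2020).

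\bibitem{PV} Planchon F. and Vega L.,
\textit{Bilinear virial identities and applications}.
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 261--290.

\bibitem{Se} Seregin G.,
\textit{A certain necessary condition of potential blow up for Navier-Stokes
equations}. Comm. Math. Phys. {\bf 312} (2012), 833--845.

\bibitem{T} Tsutsumi Y.,
\textit{Scattering problem for nonlinear Schr\"odinger equations}.
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 43} (1985), 321--347.

\bibitem{VV} Vargas A. and Vega L.,
\textit{Global wellposedness for 1D non-linear Schr\"odinger equation for data
with an infinite $L^2$ norm}.
J. Math. Pures Appl. {\bf 80} (2001), 1029--1044.

\end{thebibliography}
\end{document}
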